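# Positive energy implies modular stability for nets with local observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Florig and Summers showed that the Condition of Geometric Modular Action (CGMA) and the Modular Stability Condition together imply the spectrum condition. We turn this implication into an equivalence. Under the CGMA, modular stability holds if and only if the spectrum condition holds and there are enough localized vectors. The last requirement is automatic when the state is cyclic for one bounded region. The main step is valid in every dimension $d\ge3$: in a positive energy net with enough localized vectors, geometric action of the modular conjugations forces geometric action of the modular groups.

## 1. Introduction

### 1.1 Setting

Wedges are the Poincaré images of $W_0=\{x:x_1>|x_0|\}$. We write $W'$ for the opposite wedge and $\lambda_W$ for the reflection about the edge of $W$, an element of the proper Poincaré group $\mathcal P_+$. The boosts $\Lambda(t)$ of $W_0$ act by $x_0\pm x_1\mapsto e^{\pm t}(x_0\pm x_1)$. The closed forward light cone is $V_+$. Representations of $\mathcal P_+$ are antiunitary on time-reversing elements. The dimension is four unless stated otherwise.

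Let $\mathcal R(W)$ be von Neumann algebras on $\mathcal H$ with a common cyclic and separating unit vector $\Omega$. Let $J_W,\Delta_W$ be their modular objects, and let $\mathcal J$ be the group generated by the $J_W$. The **CGMA** [1] consists of the following conditions.

* **(a)** $W\mapsto\mathcal R(W)$ is an order-preserving bijection.
* **(b)** $\Omega$ is cyclic for $\mathcal R(W_1)\cap\mathcal R(W_2)$ if $W_1\cap W_2\ne\emptyset$, and only if $\overline{W_1}\cap\overline{W_2}\neq\emptyset$.
* **(c)** Each $\operatorname{Ad}J_W$ permutes the wedge algebras.
* **(d)** $\mathcal J$ acts transitively on them.

The **Modular Stability Condition (MSC)** says that $\Delta_W^{it}\in\mathcal J$ for all $W$ and $t$.

### 1.2 Previous results

We use the following consequences of the CGMA.

* **(F1)** [2], [1, §2]. There is a surjective homomorphism $\kappa:\mathcal J\to\mathcal P_+$ with central kernel such that $\kappa(J_W)=\lambda_W$ and $X\mathcal R(W)X^{-1}=\mathcal R(\kappa(X)W)$. Consequently $XJ_WX^{-1}=J_{\kappa(X)W}$.
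* **(F2)** [1, Prop. 3.5]. There is a continuous unitary representation $T:\mathbb R^4\to\mathcal J$ with $\kappa(T(x))=x$. Each $T(x)$ is a product of operators $J_{W+y}J_W$.
* **(F3)** [1, Prop. 3.6]. The MSC implies the *spectrum condition*: $\operatorname{sp}T\subset V_+$ or $\operatorname{sp}T\subset -V_+$.

The strongest later result I know is due to Buchholz and Summers [3]. They extend $T$ to a continuous representation of $\mathcal P_+$ if the net is locally generated, in particular if $\Omega$ is cyclic for the double cone algebras and the MSC holds. The central decomposition is treated in [4]. In these works the MSC is a sufficient condition for positivity of the energy.

The Bisognano–Wichmann property is $\Delta_{W_0}^{it}=U(\Lambda(-2\pi t))$. It is known for Wightman fields [5], for asymptotically complete theories [6, 7], under an analyticity condition on the boosts [8], and for special representations [9]. The recent theorem of [10] assumes positivity on a cone generating the Lie algebra, which is not available for the Poincaré group. Guido and Longo [11] proved that geometric modular groups imply geometric modular conjugations. For wedge nets with no further localization the converse fails, even with positive energy [2, §5.3].

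### 1.3 New results

Let $H(W)=\overline{\mathcal R(W)_{sa}\Omega}$. A *tube* in $\mathbb R^d$ is a set $C=C_0\times\mathbb R^{d-3}$, where $C_0$ is a nonempty compact set in the variables $(x_0,x_1,x_2)$. Put $H(C)=\bigcap_{W\supset C}H(W)$. Our localization condition is:

> **(L)** The spaces $H(C)$, for tubes $C\subset W_0$, have dense complex span.

Condition (L) holds if $\Omega$ is cyclic for $\bigcap_{W\supset O}\mathcal R(W)$ for one bounded region $O$, because $O$ can be translated into a tube in $W_0$.

**Theorem 1.** *Assume the CGMA. The following are equivalent.*

1. *The MSC holds.*
2. *The spectrum condition and (L) hold.*
3. *There is a continuous representation $U$ of $\mathcal P_+$ with $U(\lambda_W)=J_W$ for all $W$, and $\Delta_{W_0}^{it}=U(\Lambda(\mp2\pi t))$ for one choice of sign.*

*In particular, if $\Omega$ is cyclic for one bounded region, the MSC is equivalent to the spectrum condition.*

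The implications from (1) to (3) and to the spectrum condition are essentially known. The implication from (2) to (1) and (3) is new, as is the necessity of (L). The main ingredient is the following converse to the Guido–Longo theorem. It needs no fields, mass gap, scattering theory, additivity or restriction on multiplicities.

**Theorem 2.** *Let $d\geq3$, and let $U$ be a continuous representation of $\mathcal P_+$ with translation spectrum in $V_+$. Let $W\mapsto H(W)$ be an isotone family of standard subspaces with $U(g)H(W)=H(gW)$ and modular conjugations $J_W=U(\lambda_W)$. If (L) holds, then*
$$\Delta_{W_0}^{it}=U(\Lambda(-2\pi t)).$$

We also weaken the hypotheses in the previously known direction. Put $v=x_0+x_1$ and $u=x_0-x_1$, and define the null rotations
$$\gamma(a):(u,v,x_2)\mapsto(u,\;v+2ax_2+a^2u,\;x_2+au),$$
leaving the other coordinates fixed.

**Theorem 3.** *Assume the CGMA.*

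*(A) Suppose that the vectors lying in $H(\gamma(a)W_0)$ for all sufficiently small $|a|$ are total. Then $T$ extends to a continuous representation $U$ of $\mathcal P_+$ with $U(\lambda_W)=J_W$.*

*(B) If the $\Delta_{W_0}^{it}$ commute with the squared mass operator of $T$, then $\operatorname{sp}T\subset V_+\cup-V_+$. If $\Omega$ spans the $T$-invariant vectors, this commutation property is equivalent to the spectrum condition.*

The hypothesis of (A) follows from (L), and also from local generation in the sense of [3]. It involves neither additivity nor stability. By Lemma 7 below, the hypothesis of (B) holds whenever the $\Delta_{W_0}^{it}$ belong to the von Neumann algebra generated by the unitaries in $\mathcal J$, rather than to the group $\mathcal J$ itself.

## 2. Tools

Inner products are linear in the second variable.

### Standard subspaces

See [12] for the following facts. A closed real subspace $H$ is *standard* if $H\cap iH=0$ and $H+iH$ is dense. Its Tomita operator $S(\xi+i\eta)=\xi-i\eta$ has polar decomposition $J\Delta^{1/2}$, and $J\Delta J=\Delta^{-1}$. The complement $H'$ of $H$ with respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$ equals $JH$. A unitary or antiunitary mapping $H$ onto itself commutes with $J$ and $\Delta$. For $\psi\in H$,
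$$\Delta^{1/2}\psi=J\psi,\qquad 0\le\|\Delta^{1/4}\psi\|^2=\langle\psi,J\psi\rangle\le\|\psi\|^2.\tag{2.1}$$

Borchers' theorem [13, 12] says that if $e^{isP}H\subset H$ for $s\ge0$ and $\pm P\ge0$, then $\Delta^{it}P\Delta^{-it}=e^{\mp2\pi t}P$. For an isotone, translation covariant family with spectrum in $V_+$, this gives
$$\Delta_{W_0}^{it}T(x)\Delta_{W_0}^{-it}=T(\Lambda(-2\pi t)x).\tag{2.2}$$

### Continuation from positivity

The next lemma is the mechanism behind symmetric local semigroups [14, 15].

**Lemma 4.** *Let $\eta:I\to\mathcal H$ be continuous on an open interval, with $\langle\eta(a),\eta(a')\rangle$ depending only on $a+a'$. Then $\eta$ extends holomorphically to $I+i\mathbb R$, and $\|\eta(a+ib)\|=\|\eta(a)\|$.*

*Proof.* By the Bernstein–Widder theorem [16, Ch. VI], this positive definite kernel equals $\int e^{(a+a')q}d\nu(q)$ for a positive measure $\nu$. So $\eta(a)\mapsto e^{aq}$ identifies the closed span of the $\eta(a)$ with a subspace of $L^2(\nu)$. The map $a\mapsto e^{aq}$ is holomorphic on $I+i\mathbb R$ and has the asserted norm. It stays in that subspace by the identity theorem. ∎

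### Functions on a strip

Let $\Sigma=\{\tau:0\le\operatorname{Im}\tau\le\pi/2\}$. "Holomorphic on $\Sigma$" means continuous on $\Sigma$ and holomorphic inside. We use the Phragmén–Lindelöf principle in the following form. A holomorphic function on $\Sigma$ which is $O(\exp(Me^{|\operatorname{Re}\tau|}))$ for some $M$, and bounded by $K$ on the boundary, is bounded by $K$.

Call bounded measurable functions $f_0,f_1$ on $\mathbb R$ *linked* if
$$\int f_0(t)h(t)\,dt=\int f_1(t)h(t+i\pi/2)\,dt\qquad\text{whenever }\hat h\in C_c^\infty(\mathbb R).$$
This property is preserved under bounded pointwise limits.

Bounded continuous $f_0,f_1$ are linked exactly when $f_0(t)=F(t)$ and $f_1(t)=F(t+i\pi/2)$ for a bounded holomorphic $F$ on $\Sigma$. One direction is Cauchy's theorem. For the other, take an approximate identity $h_n$ with $\hat h_n\in C_c^\infty$. The entire function $f_0*h_n$ is bounded on $\Sigma$ and has upper boundary value $f_1*h_n$. These functions converge boundedly to the Poisson integral of $(f_0,f_1)$, which is therefore holomorphic.

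The next lemma is a quantitative separate-analyticity theorem of Bernstein type.

**Lemma 5.** *Let $g:\Sigma\times\mathbb R\to\mathbb C$ be continuous, bounded by $K$, and holomorphic in the first variable. Suppose that for each real $t$ the function $g(t+i\pi/2,\cdot)$ has an entire extension with*
$$|g(t+i\pi/2,a)|\le K\exp\big(Me^t(\operatorname{Im}a)^2\big),\tag{2.3}$$
*where $M\ge0$. Then for each real $b$ the following functions are linked:*
$$f_0(t)=e^{-iMb^2e^{-t}}g(t,be^{-t}),\qquad f_1(t)=e^{-Mb^2e^{-t}}g(t+i\pi/2,-ibe^{-t}).$$

*Proof.* Choose $k\geq0$ with $\int k=1$ and $\hat k\in C_c^\infty(-1,1)$, and put $k_n(a)=nk(na)$. For complex $a$ define
$$g_n(\tau,a)=\int_{\mathbb R} g(\tau,a')k_n(a-a')\,da'.$$
This is jointly holomorphic, and the Paley–Wiener estimate gives $|g_n(\tau,a)|\le K'e^{n|\operatorname{Im}a|}$. For real $a$ we have $|g_n|\le K$ and $g_n\to g$ pointwise.

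On the upper edge,
$$g_n(t+i\pi/2,a)=\int_{\mathbb R} g(t+i\pi/2,a-a')k_n(a')\,da'$$
for all complex $a$, since both sides are entire and agree for real $a$. Thus on that edge $g_n$ satisfies (2.3) and converges pointwise to $g$.

Put
$$F_n(\tau)=e^{-iMb^2e^{-\tau}}g_n(\tau,be^{-\tau}).$$
The first factor has modulus at most one on $\Sigma$, so $|F_n(\tau)|\le K'\exp(n|b|e^{-\operatorname{Re}\tau})$. On the lower edge $|F_n|\le K$. On the upper edge the first factor is $\exp(-Mb^2e^{-t})$, which cancels the growth in (2.3), so again $|F_n|\le K$.

By Phragmén–Lindelöf, $|F_n|\le K$ on $\Sigma$. Its boundary values are therefore linked, and they converge boundedly to $f_0,f_1$. ∎

## 3. Proof of Theorem 2

Write $H,J,\Delta,\lambda$ for the objects belonging to $W_0=\{v>0>u\}$. Put
$$B(t)=U(\Lambda(t))=e^{itL},\qquad G(a)=U(\gamma(a)).$$
Let $T_s=e^{isP}$ represent the translation $v\mapsto v+s$. Then $P\ge0$, $T_s$ commutes with $G(a)$, and
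$$B(t)T_sB(-t)=T_{e^ts},\qquad B(t)G(a)B(-t)=G(e^ta),\qquad JG(a)J=G(-a).$$
Continuing (2.2) to $t=-i/4$ gives
$$\Delta^{1/4}T_s\psi=e^{-sP}\Delta^{1/4}\psi\qquad(s\ge0,\ \psi\in H+iH).\tag{3.1}$$

Since $B(t)H=H$, the operators $L$ and $\Delta$ commute strongly. By joint functional calculus define the positive injective operator
$$A=\exp\big(\tfrac14\log\Delta+\tfrac\pi2L\big).$$
Then $A^{4it}=\Delta^{it}B(2\pi t)$ is the usual comparison group (cf. [6, 9]). It commutes with translations by (2.2), and $JAJ=A^{-1}$. We must prove $A=1$. The plan is to show that $\|A\xi\|$ is invariant under null rotations on a suitable domain, and then under $J$.

### Step 1. Localized vectors

Let $D_{\mathbb R}$ be the union of the $H(C)$ over tubes $C\subset W_0$. It is a real subspace of $H$, invariant under $B(t)$ and under $T_s$ for $s\ge0$. By (L), $D=D_{\mathbb R}+iD_{\mathbb R}$ is dense.

On a tube $C\subset W_0$ we have $v\ge\delta>0$ and $|u|,|x_2|\le R$. With $c=R+2R^2/\delta$,
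$$v+2ax_2+a^2u+s\ \ge\ \delta/2+s-ca^2 .$$
Thus for each $\psi\in D_{\mathbb R}$ there is $c>0$ such that
$$T_sG(a)\psi\in D_{\mathbb R}\qquad\text{for all }a\in\mathbb R,\ s\ge ca^2.\tag{3.2}$$
Also, $G(a)\psi\in D_{\mathbb R}$ for small $|a|$.

### Step 2. A translation invariant domain for $A$

Let $D_0$ be the span of the vectors $f(L)\psi$ with $f\in C_c^\infty(\mathbb R)$ and $\psi\in D$. For $\psi\in\operatorname{dom}\Delta^{1/4}$,
$$Af(L)\psi=e^{\pi L/2}f(L)\Delta^{1/4}\psi.\tag{3.3}$$
Let $\mathcal D$ be the closure of $D_0$ in the graph norm of $A$. We do not assume that it is all of $\operatorname{dom}A$. It is dense in $\mathcal H$, and by (3.3) the closure of $A\mathcal D$ is the boost invariant space
$$\mathcal K=\overline{\Delta^{1/4}D}.$$

*The closed graph $\mathcal G=\{(\xi,A\xi):\xi\in\mathcal D\}$ is invariant under $T_s\oplus T_s$ for all real $s$.*

To see this, let $D_1$ be the closure of $D$ in the graph norm of $\Delta^{1/4}$. It contains $D_0$ by boost invariance. By (3.1) it is invariant under $T_s$ for $s\ge0$. By (3.3), $f(L)D_1\subset\mathcal D$. Letting $f\to1$ boundedly gives $D_1\cap\operatorname{dom}A\subset\mathcal D$.

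Since $T_s$ commutes with $A$, we obtain $T_sD_0\subset\mathcal D$ for $s\ge0$. So $\mathcal G$ is invariant for $s\ge0$. A matrix element of $T_s\oplus T_s$ between $\mathcal G^\perp$ and $\mathcal G$ extends holomorphically to the upper half-plane, because $P\geq0$. It vanishes for $s\geq0$, hence identically. This proves the claim.

Define
$$\Gamma=\{(\varphi,\chi):\langle\varphi,\xi\rangle=\langle\chi,A\xi\rangle\text{ for all }\xi\in\mathcal D\}.$$
Up to the sign of the second component, this is $\mathcal G^\perp$. It has three properties.

* **(Γ1)** $(\xi,\eta)\in\mathcal G$ if and only if $\langle\varphi,\xi\rangle=\langle\chi,\eta\rangle$ for all $(\varphi,\chi)\in\Gamma$.
* **(Γ2)** $\Gamma$ is closed and invariant under $f(P)\oplus f(P)$ for bounded Borel $f$.
* **(Γ3)** $(\varphi,\chi)\in\Gamma$ if and only if, for every $\psi\in D_{\mathbb R}$, the functions $\langle\varphi,B(t)\psi\rangle$ and $\langle\chi,B(t)\Delta^{1/4}\psi\rangle$ are linked.

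For (Γ3), write $f(L)=\int h(t)B(t)dt$. Then $e^{\pi L/2}f(L)=\int h(t+i\pi/2)B(t)dt$, and (3.3) applies.

### Step 3. Imaginary null rotations

For $\psi\in D$ and small real $a$, put $\eta_\psi(a)=\Delta^{1/4}G(a)\psi$. By (2.1) this is continuous in $a$, and
$$\langle\eta_\psi(a),\eta_\psi(a')\rangle=\langle G(a)\psi,JG(a')S\psi\rangle=\langle G(a+a')\psi,JS\psi\rangle.\tag{3.4}$$
By Lemma 4, $\eta_\psi$ extends to a vertical strip around the imaginary axis. The extension is linear in $\psi$. For real $b$, therefore,
$$V(b)\Delta^{1/4}\psi=\eta_\psi(-ib)$$
defines a linear isometry on $\mathcal K$. Extend it by zero on $\mathcal K^\perp$. Continuing the identity $B(t)\eta_\psi(a)=\eta_{B(t)\psi}(e^ta)$ gives
$$B(t)\eta_\psi(-ibe^{-t})=V(b)B(t)\Delta^{1/4}\psi.\tag{3.5}$$

Now let $\psi\in D_{\mathbb R}$, with $c$ as in (3.2), and let $s>0$. For the vector $T_s\psi$, the computation (3.4) is valid on the whole interval $ca^2<s$. So $\eta_{T_s\psi}$ is holomorphic on the strip $c(\operatorname{Re}a)^2<s$. By Lemma 4 and (2.1) it satisfies there
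$$\|\eta_{T_s\psi}(a)\|\le\|\psi\|.\tag{3.6}$$
Near the imaginary axis, (3.1) gives $\eta_{T_s\psi}=e^{-sP}\eta_\psi$.

### Step 4. The intertwining relation

**Proposition 6.** *For real $b$ and $\xi\in\mathcal D$, we have $G(b)\xi\in\mathcal D$ and $AG(b)\xi=V(b)A\xi$.*

*Proof.* By (Γ1) it suffices to show
$$(\varphi,\chi)\in\Gamma\ \Longrightarrow\ (G(b)^*\varphi,V(b)^*\chi)\in\Gamma.\tag{3.7}$$
By (Γ2) we may assume that $\varphi,\chi$ have $P$-spectrum in some interval $[0,N]$. Fix $\psi\in D_{\mathbb R}$ and $c$ as in (3.2). Put
$$\psi_a=T_{ca^2}G(a)\psi\in D_{\mathbb R},\qquad M=Nc,\qquad K=\max(\|\varphi\|,\|\chi\|)\,\|\psi\|.$$

Apply (Γ3) to $((N-P)^j\varphi,(N-P)^j\chi)\in\Gamma$ and the vector $\psi_a$. This gives functions $F_{j,a}$, holomorphic on $\Sigma$ and bounded by $N^jK$. Define
$$g(\tau,a)=\sum_{j\ge0}\frac{(ica^2e^\tau)^j}{j!}F_{j,a}(\tau).$$
It is holomorphic in $\tau$ and bounded by $K\exp(Ma^2e^{\operatorname{Re}\tau})$. Its boundary values are
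$$g(t,a)=\langle\varphi,e^{ica^2e^t(N-P)}B(t)\psi_a\rangle=e^{iMa^2e^t}\langle\varphi,B(t)G(a)\psi\rangle,\tag{3.8}$$
$$g(t+i\pi/2,a)=\langle e^{-ca^2e^t(N-P)}\chi,\,B(t)\Delta^{1/4}\psi_a\rangle.\tag{3.9}$$
By (2.1) both are jointly continuous and bounded by $K$. Phragmén–Lindelöf gives $|g|\le K$. As the Poisson integral of its boundary values, $g$ is jointly continuous.

For $s>ca^2$, (3.1) gives $\eta_{T_s\psi}(a)=e^{-(s-ca^2)P}\Delta^{1/4}\psi_a$. Hence (3.9) becomes
$$g(t+i\pi/2,a)=e^{-Ma^2e^t}\,\langle e^{se^tP}\chi,\,B(t)\eta_{T_s\psi}(a)\rangle.\tag{3.10}$$
The right side is holomorphic for $c(\operatorname{Re}a)^2<s$. Since $s$ is arbitrary, $g(t+i\pi/2,\cdot)$ extends to an entire function. Use (3.6) and let $s$ decrease to $c(\operatorname{Re}a)^2$. This gives
$$|g(t+i\pi/2,a)|\le K\exp\big(Me^t[(\operatorname{Re}a)^2-\operatorname{Re}(a^2)]\big)=K\exp\big(Me^t(\operatorname{Im}a)^2\big).$$

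Lemma 5 therefore applies. By (3.8), its first function is
$$f_0(t)=\langle\varphi,B(t)G(be^{-t})\psi\rangle=\langle G(b)^*\varphi,B(t)\psi\rangle.$$
For imaginary $a$, (3.10) equals $e^{-Ma^2e^t}\langle\chi,B(t)\eta_\psi(a)\rangle$. So by (3.5) its second function is
$$f_1(t)=\langle\chi,B(t)\eta_\psi(-ibe^{-t})\rangle=\langle V(b)^*\chi,B(t)\Delta^{1/4}\psi\rangle.$$
These are linked for every $\psi\in D_{\mathbb R}$, and (Γ3) gives (3.7). ∎

### Step 5. Conclusion

Let $\mathcal S$ be the group of unitaries and antiunitaries $X$ such that $X\mathcal D=\mathcal D$ and $\|AX\xi\|=\|A\xi\|$ for all $\xi\in\mathcal D$. Since $V(b)$ is isometric on $\mathcal K$, Proposition 6 gives $G(b)\in\mathcal S$.

Let $r$ be the rotation by $\pi$ in the $(x_1,x_2)$-plane, and put $\Theta=U(\lambda r)$. The map $\lambda r$ reverses $x_0$ and $x_2$, so it preserves $W_0$ and the family of tubes in it. Hence $\Theta$ preserves $D$ and commutes with $\Delta$. It is antiunitary and conjugates $B(t)$ to $B(-t)$, so it commutes with $L$. Thus $\Theta\in\mathcal S$.

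The group $\gamma(\mathbb R)$ and its conjugate by $\lambda r$ are opposite unipotent subgroups of $SO_0(1,2)\cong PSL_2(\mathbb R)$, and they generate it. Therefore $U(r)\in\mathcal S$, and so $J=\Theta U(r)^{-1}\in\mathcal S$.

By (2.1), $J$ fixes $\Delta^{1/4}\psi$ for $\psi\in H$, so $J\mathcal K=\mathcal K$. For $\xi\in\mathcal D$ it follows that $\xi\in\operatorname{dom}A^{-1}$ and
$$A^{-1}\xi=JAJ\xi\in\mathcal K,\qquad \|A^{-1}\xi\|=\|A\xi\|.$$
Thus $A\xi\mapsto A^{-1}\xi$ extends to a linear isometry of $\mathcal K$ into itself. It is positive, because $\langle A\xi,A^{-1}\xi\rangle=\|\xi\|^2$. A positive isometry is the identity.

Hence $A\xi=A^{-1}\xi$, and the spectral theorem gives $A\xi=\xi$. Since $\mathcal D$ is dense, $A=1$. ∎

## 4. The representation generated by the conjugations

From now on $d=4$ and the CGMA holds.

**Lemma 7.** *If $X\in\mathcal J$ and $\kappa(X)$ has linear part $h$, then $XT(x)X^{-1}=T(hx)$.*

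*Proof.* The group $\mathcal N=\kappa^{-1}(\mathbb R^4)=(\ker\kappa)\,T(\mathbb R^4)$ is abelian. Choose $Y\in\mathcal J$ such that $\kappa(Y)$ has linear part $-1$. The map $n\mapsto nYn^{-1}Y^{-1}$ is an endomorphism of $\mathcal N$. It kills $\ker\kappa$ and covers $x\mapsto2x$. So $\kappa$ maps its image $\mathcal N_0$ isomorphically onto $\mathbb R^4$.

Two choices of $Y$ differ by an element of $\mathcal N$ and give the same endomorphism. Hence $\mathcal N_0$ is normal in $\mathcal J$, and the lift $\tilde T:\mathbb R^4\to\mathcal N_0$ has the asserted covariance. Finally,
$$J_{W+y}J_W=\tilde T(y)\,J_W\tilde T(-y)J_W\in\mathcal N_0,$$
so $T=\tilde T$ by (F2). ∎

We use the following result [3, Prop. 2.8]. Let $\lambda\mapsto J(\lambda)$ be a continuous map from the wedge reflections in the proper Lorentz group to involutions in a topological group. If $J(\lambda_1)J(\lambda_2)J(\lambda_1)=J(\lambda_1\lambda_2\lambda_1)$, then the map extends to a continuous homomorphism of the proper Lorentz group.

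**Lemma 8.** *Suppose a nontrivial one-parameter group of Lorentz transformations lifts through $\kappa$ to a strongly continuous curve in $\mathcal J$. Then $\kappa$ is bijective, and $U=\kappa^{-1}$ is a continuous representation extending $T$.*

*Proof.* The conjugates of the generator span an ideal of the Poincaré Lie algebra which is not contained in the translations. This ideal is the whole algebra. Choose ten conjugates forming a basis. Products of the corresponding conjugated curves give a continuous section $g\mapsto X(g)$ of $\kappa$ near the identity. Thus $J_{gW}=X(g)J_WX(g)^{-1}$ is continuous in $g$, for every $W$.

The quoted result gives a continuous representation $U(h)$ of the proper Lorentz group. By Lemma 7, $U(x,h)=T(x)U(h)$ is a representation of $\mathcal P_+$. By (F1) it satisfies $U(\lambda_W)=J_W$ for all $W$. So $U$ is onto $\mathcal J$, and $\kappa\circ U=\mathrm{id}$. ∎

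**Proof of Theorem 3(A).** Put $J_a=J_{\gamma(a)W_0}$, so that $\kappa(J_a)=\gamma(2a)\lambda$. Suppose $\psi\in H(\gamma(a)W_0)$ for $|a|<\epsilon$. On this interval $f(a)=\langle\psi,J_a\psi\rangle$ lies in $[0,\|\psi\|^2]$.

Let $a\pm h$ lie in the interval, and put $X=J_{a+h/2}J_a$. Then
$$\kappa(X)=\gamma(h),\qquad XJ_aX=J_a,\qquad X^{\pm1}J_aX^{\mp1}=J_{a\pm h}.$$
The vector $\xi=X\psi-X^{-1}\psi$ lies in $H(\gamma(a)W_0)$. Hence
$$0\le\langle\xi,J_a\xi\rangle=f(a+h)+f(a-h)-2f(a).$$
A bounded midpoint convex function on an open interval is continuous.

The vectors $\psi$ in question form a total real subspace, and $\langle\varphi,J_a\psi\rangle$ is symmetric in $\varphi,\psi$. By polarization, $J_a$ is weakly continuous at $0$, hence strongly continuous there. By (F1) it is continuous everywhere. Lemma 8 now applies to the lift $J_{a/2}J_0$ of $\gamma(a)$. ∎

## 5. Proof of Theorem 1

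Passing to the conjugate Hilbert space reflects $\operatorname{sp}T$ and replaces $\Delta^{it}$ by $\Delta^{-it}$. So whenever the spectrum condition holds we may assume $\operatorname{sp}T\subset V_+$.

**(2)⇒(3).** Theorem 3(A) supplies $U$, and Theorem 2 applies.

**(3)⇒(1).** The reflections generate $\mathcal P_+$, so $U(\mathcal P_+)=\mathcal J$. Hence $\Delta_{W_0}^{it}\in\mathcal J$, and (F1) gives the same for all wedges.

**(1)⇒(3).** The spectrum condition holds by (F3). By (2.2) and Lemma 7, $\kappa(\Delta_{W_0}^{it})$ has linear part $\Lambda(-2\pi t)$. It preserves $W_0$, so its translation part lies in the edge. It commutes with the rotations about the $x_1$-axis, because their lifts preserve $H(W_0)$. So the translation part is zero, and Lemma 8 gives (3).

**(1)⇒(2).** It remains to derive (L) from (3) and positive energy. Let $E_0$ project onto the translation invariant vectors.

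*The subspace $E_0\mathcal H$.* Averaging $T$ over large balls inside a wedge shows that $E_0H(W+x)=E_0H(W)\subset H(W)$. By (b), $H(W_0)\cap H(W_0'+e_1)$ is total. Its image under $E_0$ lies in $H(W_0)\cap H(W_0)'$, where $\Delta_{W_0}=1$.

So the boosts, and hence all of $\mathcal P_+^\uparrow$, act trivially on $E_0\mathcal H$. Therefore $E_0H(W_0)$, which is total in $E_0\mathcal H$, lies in every $H(W)$.

*The complement.* The spectral projection $E(Z)$ of $Z=\{p\ne0:p_3=0\}$ vanishes. Indeed, for each $p$ the Lorentz transformations $h$ with $hp\in Z$ form a Haar null set. By Fubini, for each $\xi$ we have $E(Z)U(h)\xi=0$ for almost all $h$, and by continuity for $h=1$.

So $P_0^2-P_1^2-P_2^2\ge P_3^2$ has no kernel on $(1-E_0)\mathcal H$. Let $\mathcal P_3$ be the connected Poincaré group of $(x_0,x_1,x_2)$. By the Wigner–Mackey classification, its representation on $(1-E_0)\mathcal H$ is a direct sum of representations
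$$(U(x,h)\Psi)(m,k)=e^{im\,x\cdot ke_0}\,\Psi(m,h^{-1}k),\qquad k\in SO_0(1,2).$$
Here $\Psi\in L^2(d\mu(m)\,dk)$, where $\mu$ is finite with compact support in $(0,\infty)$. Moreover $\Psi(m,k\rho_\theta)=e^{in\theta}\Psi(m,k)$ for rotations $\rho_\theta$, with a fixed $n\in\mathbb Z$.

On each summand put $(J^0\Psi)(m,k)=\overline{\Psi(m,\lambda k\lambda)}$. Then $J^0U(g)J^0=U(\lambda g\lambda)$, so $w=J_{W_0}J^0$ commutes with $U(\mathcal P_3)$. Consider the usual free-field wave functions
$$\Psi_{f,y}(m,k)=(y\cdot k\varepsilon)^{|n|}\int f(x)e^{im\,x\cdot ke_0}\,dx .$$
Here $f\in C_c^\infty(\mathbb R^3)$ is real, $y\in\mathbb R^3$, and $\varepsilon=e_1\pm ie_2$, with the sign giving the required rotation law. The group $\mathcal P_3$ acts on these vectors by transforming $f$ and $y$.

Suppose $C=\operatorname{supp}f\times\mathbb R\subset W_0$. For $x\in W_0$ and $0\le\operatorname{Im}t\le\pi$ we have $\operatorname{Im}\Lambda(t)x\in V_+$. So $U(\Lambda(t))\Psi_{f,y}$ continues holomorphically to that strip. Integration by parts gives rapid decay in momentum, locally uniformly in $t$, so the continuation is Hilbert space valued.

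Since $\Lambda(i\pi)=\lambda$ and $\overline{\lambda\varepsilon}=-\varepsilon$, the value at $i\pi$ is $(-1)^nJ^0\Psi_{f,y}$. By (3), the Tomita operator therefore satisfies
$$S_{W_0}\Psi_{f,y}=(-1)^nw\Psi_{f,y}.$$
Every wedge containing $C$ has the form $gW_0$ with $g\in\mathcal P_3$. By covariance, its Tomita operator gives the same value on $\Psi_{f,y}$. Hence $\Psi_{f,y}\in H(C)+iH(C)$.

Finally, suppose $\Phi$ in the given summand is orthogonal to all these vectors. Then $\overline\Phi\,(y\cdot k\varepsilon)^{|n|}$ defines a tempered measure on the forward cone whose Fourier transform vanishes on an open set. That transform is the boundary value of a function holomorphic in the forward tube, so the measure is zero. Varying $y$ gives $\Phi=0$. This proves (L). ∎

## 6. Proof of Theorem 3(B)

Write $H,J,\Delta$ for the objects of $W_0$, and assume $\Delta$ commutes with the squared mass. It also commutes with the edge momenta $P_2,P_3$. Hence it commutes with the spectral projection $E$ of $P_0^2-P_1^2$ for $(-\infty,-\epsilon]$, where $\epsilon>0$. By Lemma 7, $J$ commutes with $E$ too. Thus $EH\subset H$.

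Let $\psi\in EH$ and $\varphi\in H'$. The bounded function $\operatorname{Im}\langle\varphi,T(se_1)\psi\rangle$ vanishes for $s\ge0$. Its Fourier transform is therefore the boundary value of a function holomorphic in a half-plane. This transform vanishes on $(-\sqrt\epsilon,\sqrt\epsilon)$, because $P_1^2\ge\epsilon$ on $E\mathcal H$. So the function is zero, and $\psi_s=T(se_1)\psi\in H$ for every real $s$.

Put $f(s)=\langle\psi_s,J\psi_s\rangle$. By (2.1) and Lemma 7,
$$\|\Delta^{1/4}(\psi_s-\psi_{s'})\|^2=f(s)+f(s')-2f\big(\tfrac{s+s'}2\big).$$
So $f$ is bounded and convex on $\mathbb R$, hence constant. Then $\psi_s=\psi$, and $P_1^2\ge\epsilon$ forces $\psi=0$. Thus $E=0$ for every $\epsilon$, and $|p_0|\ge|p_1|$ on the spectrum. The spectrum is Lorentz invariant by Lemma 7, so $\operatorname{sp}T\subset V_+\cup-V_+$.

Now suppose $\Omega$ spans the invariant vectors. The standard cluster argument shows that the spectrum is additive, as follows. Let $p,q\in\operatorname{sp}T$ and suppose $p+q\notin\operatorname{sp}T$. Smear elements of $\mathcal R(W_0)$ and $\mathcal R(W_0')$ over translations with Schwartz functions. This gives operators $X,Y$ with $X\Omega\neq0\neq Y\Omega$ and momentum transfers so close to $p,q$ that $XY(x)\Omega=0$ for all $x$, where $Y(x)=T(x)YT(-x)$.

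On the ball of radius $R$ about $-2Re_1$, locality gives $\|[X^*X,Y(x)^*]\|\to0$ uniformly as $R\to\infty$. Therefore
$$0=\|XY(x)\Omega\|^2=\langle X^*X\Omega,T(x)Y^*Y\Omega\rangle+o(1).$$
Averaging over these balls gives $\|X\Omega\|^2\|Y\Omega\|^2=0$, a contradiction.

If the spectrum contained nonzero $p\in V_+$ and $q\in-V_+$, it would contain $p+hq$ for every proper orthochronous Lorentz transformation $h$. Some of these vectors are spacelike, since $p\cdot hq$ is unbounded below. So the spectrum lies in one cone.

Conversely, the spectrum condition implies the commutation property by (2.2). ∎

## 7. The role of (L)

Condition (L) cannot be dropped from Theorem 2, nor replaced by cyclicity for spacelike cones. The following example uses the idea of [2, §5.3].

Let $(\mathcal A,U_1)$ be the free massive scalar net, and let $\dot W$ be the translate of $W$ whose edge contains the origin. Put
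$$\mathcal R(W)=\mathcal A(W)\,\bar\otimes\,\mathcal A(-\dot W),\qquad U(x,h)=U_1(x,h)\otimes U_1(0,h).$$
The energy is positive and $J_W=U(\lambda_W)$. For an open spacelike cone $x+C$ with apex $x$, the vacuum is cyclic for $\mathcal A(x+C)\bar\otimes\mathcal A(-C)$. This algebra lies in $\mathcal R(W)$ whenever $W\supset x+C$. Nevertheless,
$$\Delta_{W_0}^{it}=U_1(\Lambda(-2\pi t))\otimes U_1(\Lambda(2\pi t))\neq U(\Lambda(-2\pi t))\qquad(t\ne0).$$

The example violates (b) for the pair $W_0,\ W_0'+e_1$. I do not know whether the full CGMA and the spectrum condition already imply (L). By Theorem 1, this is equivalent to asking whether they imply the MSC.

## References

1. D. Buchholz, M. Florig, S. J. Summers, *An algebraic characterization of vacuum states in Minkowski space. II. Continuity aspects*, arXiv:math-ph/9909003.
2. D. Buchholz, O. Dreyer, M. Florig, S. J. Summers, *Geometric modular action and spacetime symmetry groups*, Rev. Math. Phys. 12 (2000); arXiv:math-ph/9805026.
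3. D. Buchholz, S. J. Summers, *An algebraic characterization of vacuum states in Minkowski space. III. Reflection maps*, Commun. Math. Phys. 246 (2004); arXiv:math-ph/0309023.
4. D. Buchholz, S. J. Summers, *Geometric modular action and spontaneous symmetry breaking*, Ann. Henri Poincaré 6 (2005); arXiv:math-ph/0405058.
5. J. Bisognano, E. Wichmann, *On the duality condition for quantum fields*, J. Math. Phys. 17 (1976).
6. J. Mund, *The Bisognano–Wichmann theorem for massive theories*, Ann. Henri Poincaré 2 (2001).
7. W. Dybalski, V. Morinelli, *The Bisognano–Wichmann property for asymptotically complete massless QFT*, Commun. Math. Phys. 380 (2020).
8. H.-J. Borchers, *On Poincaré transformations and the modular group of the algebra associated with a wedge*, Lett. Math. Phys. 46 (1998).
9. V. Morinelli, *The Bisognano–Wichmann property on nets of standard subspaces, some sufficient conditions*, arXiv:1703.06831.
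10. V. Morinelli, K.-H. Neeb, G. Ólafsson, *Orthogonal pairs of Euler elements II: Geometric Bisognano–Wichmann and spin–statistics theorems*, arXiv:2603.26390.
11. D. Guido, R. Longo, *An algebraic spin and statistics theorem*, Commun. Math. Phys. 172 (1995); arXiv:funct-an/9406005.
12. R. Longo, *Real Hilbert subspaces, modular theory, SL(2,R) and CFT*, in *Von Neumann Algebras in Sibiu*, Theta, 2008.
13. H.-J. Borchers, *The CPT-theorem in two-dimensional theories of local observables*, Commun. Math. Phys. 143 (1992).
14. J. Fröhlich, *Unbounded, symmetric semigroups on a separable Hilbert space are essentially selfadjoint*, Adv. Appl. Math. 1 (1980).
15. A. Klein, L. Landau, *Construction of a unique self-adjoint generator for a symmetric local semigroup*, J. Funct. Anal. 44 (1981).
16. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
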